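\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vd}{\boldsymbol{d}}
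\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\vq}{\boldsymbol{q}}
\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vrho}{\boldsymbol{\rho}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\vone}{\boldsymbol{1}}
\newcommand{\pr}{\mathbf{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Solver-Free Momentum Method for PageRank-Based \\ Local Graph Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The local clustering method of Andersen, Chung, and Lang (ACL) rests on computing a sparse $\eps$-approximate PageRank vector.
Wei and Yang (2026) proved that such a vector, with support volume at most $2/\eps$, can be found with high probability in $\tO(1/\eps^2)$ time, where the teleportation parameter $\alpha$ enters only through logarithms.
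Their proof relies on nearly-linear-time solvers for symmetric diagonally dominant systems.

We give a short proof of this theorem that uses no solver and no other black box.
The algorithm repeats a three-line push update with momentum for a fixed number of rounds.
One quadratic inequality, proved by completing a square, is applied twice: once for convergence and once for locality.
The resulting statement is slightly stronger than the original, since the algorithm is deterministic and its running time, $O\bigl(\eps^{-2}\log^2(2/\eps)\bigr)$, does not involve $\alpha$.
\end{abstract}

\section{Introduction} \label{sec:intro}

A local clustering algorithm looks for a sparse cut near a seed node while reading only a small part of the graph.
Andersen, Chung, and Lang~\cite{ACL07} find such a cut by sweeping over an approximate PageRank vector, which their push algorithm computes in $O\bigl(1/(\alpha\eps)\bigr)$ time.
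Sparser cuts call for a smaller teleportation parameter $\alpha$, so the factor $1/\alpha$ can dominate the cost.

Wei and Yang~\cite{WY26} showed that this factor can be traded for a second factor of $1/\eps$.
Their algorithm grows an active set of nodes and solves a symmetric diagonally dominant (SDD) system after each expansion.
Its analysis has three layers: monotonicity of the exact solutions, a perturbation argument for the approximate solutions, and the theorem that SDD systems can be solved in nearly linear time~\cite{ST14}.
The last layer is the one that removes $1/\alpha$, and it is by far the deepest.
Even its simplified proofs need low-stretch spanning trees~\cite{KOSZ13} or matrix martingales~\cite{KS16}.
The later papers that recover or improve the $\tO(1/\eps^2)$ bound also use SDD solvers to do so~\cite{CWY26,Zho26,LXYZ26}.

This paper proves the theorem of Wei and Yang from first principles.
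We analyze a single explicit recurrence, with no inner solves, phases, or random choices.
Besides basic linear algebra, the proof needs only the fact that the eigenvalues of a random-walk matrix lie in $[-1,1]$.

\subsection{Problem Formulation}

We work in the setting of~\cite{WY26}.
The graph $G=(V,E)$ is simple, undirected, unweighted, and connected, and it has at least two nodes.
Its adjacency matrix, degree matrix, and degree vector are $\mA$, $\mD$, and $\vd$.
We write $\ve_s$ for the indicator vector of a node $s$, and $\vol(S):=\sum_{v\in S}\vd(v)$.
A degree query, a neighbor query, a comparison, and an arithmetic operation on real numbers each cost $O(1)$.

For $\alpha\in(0,1)$ and $\vs\in\R^V$, the PageRank vector $\pr_\alpha(\vs)$ is the unique $\vp$ with
\begin{align}
	\vp-(1-\alpha)\mA\mD^{-1}\vp=\alpha\vs. \label{eqn:PageRank}
\end{align}

\begin{definition}[\cite{ACL07}] \label{def:ACL}
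	An \emph{ACL $\eps$-approximate PageRank vector} for the seed $s$ is a nonnegative vector of the form $\pr_\alpha(\ve_s-\mD\vq)$, where every entry of $\vq$ lies in $[0,\eps]$.
\end{definition}

Here $\mD\vq$ is the usual residue vector.
For $\eps\ge1$ the zero vector qualifies, so we assume $\eps<1$.

\subsection{Our Results}

\begin{theorem} \label{thm:main}
	There is a deterministic algorithm that, on input $s\in V$ and $\alpha,\eps\in(0,1)$,
	\begin{itemize}
		\item outputs an ACL $\eps$-approximate PageRank vector $\vp$ with $\vol(\supp(\vp))\le2/\eps$, and
		\item takes $O\bigl(\eps^{-2}\log^2(2/\eps)\bigr)$ time.
	\end{itemize}
\end{theorem}

This contains the main theorem of Wei and Yang~\cite[Theorem~1.2]{WY26}, which gives the same output guarantee with probability $1-\delta$ in time $O\bigl(\eps^{-2}\polylog\frac{1}{\alpha\eps\delta}\bigr)$.
Their application to local clustering uses only this guarantee, so it carries over and becomes deterministic.

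\section{Overview} \label{sec:overview}

This section is motivation only; the proof in Section~\ref{sec:algorithm} does not depend on it.

\paragraph{The target state.}
A sequence of pushes is summarized by a vector $\vz\ge\vzero$ that records, up to scaling, how much each node has pushed per incident edge.
The residue per unit of degree is an affine function $\vr(\vz)$.
We want $\vr(\vz)$ to be about $0.6\eps$ on the support of $\vz$ and no larger elsewhere.
The total residue is at most $1$, so the support then has volume at most $2/\eps$.
Bounding the support by the residue left on it is the same device as in~\cite{ACL07,WY26}.

\paragraph{Push with momentum.}
The parallel push update $\vz\gets(\vz+\vr(\vz)-0.6\eps\vone)_+$ approaches this state, but it spreads mass slowly, by diffusion.
To speed it up, each node also keeps a running sum $\vh$ of its past residues and adds this sum to its push.
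Both $\vz$ and $\vh$ are multiplied by $1-\theta$ in every round, where $\theta=\eps/10$.
In a steady state $\vh=\vr(\vz)/\theta$, so the residue threshold $0.6\eps$ becomes the threshold $6$.

\paragraph{Why few rounds suffice.}
Without damping, a round does not increase distances in a suitable norm.
With damping it is therefore a contraction, and $\tO(1/\theta)$ rounds suffice for every $\alpha$.
The price is a bias of order $\theta^2\vz$ in the residues.
No edge carries more than the one unit of mass that started at the seed, so $\vz$ varies by only $O(1/\eps)$, and the bias varies by a small fraction of $\eps$.
A constant bias, which arises only if the support is all of $V$, is removed by adding a multiple of $\vd$ to the output.

\paragraph{Why rounds are cheap.}
A second energy shows that the amounts added to $\vz$ in a round have squared norm $O(1/\eps)$.
Each node in the support loses $6$ per round to the threshold, and since $\vz\ge\vzero$, the additions must pay for these losses.
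Hence the support has volume $O(1/\eps)$ on average.

\section{Other Related Work} \label{sec:related}

\paragraph{Local acceleration.}
The work closest to ours in technique is Zhou's deterministic, solver-free algorithm with running time $\tO\bigl(1/(\sqrt{\alpha}\,\eps)\bigr)$~\cite{Zho26}.
The plan of following two energies along one accelerated recurrence, and of bounding the cumulative volume of the supports instead of confining them, comes from that paper.
Zhou's algorithm passes through a sequence of regularization levels, constrains each correction by a box and a mass cap, and uses a threshold-reporting data structure.
Our recurrence needs none of these.
The $\tO(1/\eps^2)$ bound in~\cite{Zho26} belongs to a second algorithm, which calls an SDD solver.
Locality is not automatic for momentum methods: Fountoulakis and Mart\'inez-Rubio~\cite{FM26} show that standard accelerated proximal gradient can activate high-degree nodes outside the optimal support.

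\paragraph{Active-set methods.}
The approach of~\cite{WY26} builds on that of Mart\'inez-Rubio, Wirth, and Pokutta~\cite{MWP23}.
Cui, Wei, and Yang~\cite{CWY26} add a potential argument to it and obtain $\tO\bigl(\min\{1/\eps^2,1/(\sqrt{\alpha}\,\eps)\}\bigr)$ time.
Li, Xu, Yang, and Zhou~\cite{LXYZ26} reach $\eps^{-1-o(1)}$ expected work with a recursive algorithm, in a model with idealized exact SDD solves.
They too use the fact that the amount pushed per edge is $O(1/\eps)$ until the support fills the graph, which is our Lemma~\ref{lem:output}(b).

\paragraph{Nonexpansive maps.}
After a change of variables, our undamped update is a primal--dual step of Chambolle and Pock~\cite{CP11}.
Lemma~\ref{lem:energy}(a) is an instance of the known nonexpansiveness of that step~\cite{HY12}, which we reprove.
Turning a nonexpansive map into a contraction by shrinking toward a point goes back to Browder~\cite{Bro67} and Halpern~\cite{Hal67}.

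\section{The Momentum Push Algorithm} \label{sec:algorithm}

This section gives the algorithm and the complete proof of Theorem~\ref{thm:main}.

\paragraph{Notation.}
Inequalities between vectors and the positive part $\vx_+$ are taken entrywise.
All inner products are weighted by degree:
$\ip{\vx}{\vy}:=\vx^\top\mD\vy$, $\|\vx\|^2:=\ip{\vx}{\vx}$, and $\|\vx\|_{\mM}^2:=\ip{\vx}{\mM\vx}$.
In particular, $|\vx(v)|\le\|\vx\|$ for every node $v$.

\subsection{Algorithm Description}

Set
\begin{gather*}
	\theta:=\frac{\eps}{10},\qquad \kappa:=1-\theta,\qquad \beta:=\frac{\theta^2}{1-\theta^2},\qquad T:=1+\Bigl\lceil\frac3\theta\ln\frac1\theta\Bigr\rceil,\\
	\mQ:=\beta\mI+\tfrac13\bigl(\mI-(1-\alpha)\mD^{-1}\mA\bigr),\qquad \mW:=\mI-\mQ,\qquad \vb:=\mD^{-1}\ve_s,\qquad \vr(\vz):=\vb-\mQ\vz.
\end{gather*}
Note that $\theta^2\le\beta\le\eps^2/99$.
The matrix $\mD^{-1}\mA$ is self-adjoint for our inner product and has eigenvalues in $[-1,1]$.
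Hence $\mQ$ is self-adjoint with eigenvalues in $[\beta,1]$, and
\begin{align}
	\|\vx\|\le\|\vx\|_{\mQ^{-1}}\le\|\vx\|/\theta. \label{eqn:norms}
\end{align}
The entries of $\mW$ are nonnegative, and $\mQ\vone=(\beta+\alpha/3)\vone$.
So every $\vz\ge\vzero$ satisfies
\begin{align}
	\vr(\vz)\ge\vzero\ \text{ outside }\supp(\vz),\qquad\text{and}\qquad \ip{\vone}{\vr(\vz)}\le1. \label{eqn:mass}
\end{align}

\begin{algorithm}[ht]
	\DontPrintSemicolon
	\caption{$\texttt{MomentumPush}(s,\alpha,\eps)$} \label{alg:main}
	$\vz\gets\vzero$, $\vh\gets\vzero$\;
	\For{$k=1,\dots,T$}
	{
		$(\vz,\vh)\gets(\kappa\vz,\kappa\vh)$\;
		$\vz\gets\bigl(\vz+\vr(\vz)+\vh-6\cdot\vone\bigr)_+$\;
		$\vh\gets\vh+\vr(\vz)$\;
	}
	\Return{$\vp:=\mD\bigl(\frac{\alpha}{3}\vz+2\beta\mu\vone\bigr)$\textup{, where} $\mu:=\min_{v\in V}\vz(v)$}\;
\end{algorithm}

Let $\Phi$ be the map performed by the last two lines of the loop in Algorithm~\ref{alg:main}.
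That is, $\Phi(\vz,\vh)=(\vz',\vh')$, where
\begin{align}
	\vy:=\vz+\vr(\vz)+\vh-6\cdot\vone,\qquad \vz':=\vy_+,\qquad \vh':=\vh+\vr(\vz'). \label{eqn:Phi}
\end{align}
The states $X_k=(\vz_k,\vh_k)$ after $k$ rounds obey $X_0=0$ and $X_{k+1}=\Phi(\kappa X_k)$.
Explicitly,
\begin{align}
	\vy_k:=\kappa\mW\vz_k+\vb+\kappa\vh_k-6\cdot\vone,\qquad \vz_{k+1}=(\vy_k)_+,\qquad \vh_{k+1}=\kappa\vh_k+\vr(\vz_{k+1}). \label{eqn:recurrence}
\end{align}
We write $S_k:=\supp(\vz_k)$.
The analysis uses two energies,
\begin{align*}
	\cE(\vz,\vh):=\|\vz\|^2+\|\vh\|_{\mQ^{-1}}^2\qquad\text{and}\qquad \cF(\vz,\vh):=\|\vr(\vz)\|_{\mQ^{-1}}^2+\|\vh\|^2.
\end{align*}

\begin{lemma} \label{lem:energy}
	For all $X,\bar X\in\R^V\times\R^V$,
	\begin{align*}
		\textup{(a)}\quad \cE\bigl(\Phi(X)-\Phi(\bar X)\bigr)\le\cE(X-\bar X),\qquad\qquad \textup{(b)}\quad \cF\bigl(\Phi(X)\bigr)\le\cF(X)+12.
	\end{align*}
\end{lemma}

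Part (a) gives correctness and part (b) gives the running time.
Both follow from one short computation, which we postpone to Section~\ref{sec:energy}.

\subsection{Correctness Analysis}

In this subsection and the next, $\vz:=\vz_T$, $\vr:=\vr(\vz_T)$, and $S:=S_T$ refer to the final state.

\begin{lemma} \label{lem:steady}
	There is a vector $\vrho$ with entries in $[0.5\eps,0.8\eps]$ such that $\vr\le\beta\vz+\vrho$, with equality on $S$.
\end{lemma}

\begin{proof}
	Let $(\Delta\vz,\Delta\vh):=X_T-X_{T-1}$.
	We have $X_1-X_0=(\vzero,\vb)$ and $\|\vb\|\le1$, so Lemma~\ref{lem:energy}(a) and \eqref{eqn:norms} give
	\begin{align*}
		\max\bigl\{\|\Delta\vz\|,\|\Delta\vh\|\bigr\}\le\cE(X_T-X_{T-1})^{1/2}\le\kappa^{T-1}\cE(X_1-X_0)^{1/2}\le\kappa^{T-1}/\theta\le\theta^2.
	\end{align*}
	Substitute $\mW\vz_{T-1}=\vz+\vr-\vb-\mW\Delta\vz$ and $\theta\vh_{T-1}=\vr-\Delta\vh$ into the formula for $\vy_{T-1}$ in \eqref{eqn:recurrence}:
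	\begin{align*}
		\theta(\vy_{T-1}-\vz)=(1-\theta^2)\vr-\theta^2\vz-\bigl[\,6\theta\vone-\theta^2\vb+\kappa\theta\mW\Delta\vz+\kappa\Delta\vh\,\bigr].
	\end{align*}
	Let $\vrho$ be the bracket divided by $1-\theta^2$.
	Each entry of the bracket is within $3\theta^2\le\theta$ of $6\theta$, so the entries of $\vrho$ lie in $[5\theta,8\theta]$.
	The right-hand side equals $(1-\theta^2)(\vr-\beta\vz-\vrho)$.
	Since $\vz=(\vy_{T-1})_+$, the left-hand side is nonpositive and vanishes on $S$.
\end{proof}

\begin{lemma} \label{lem:output}
	The final state has the following properties.
	\begin{enumerate}[label=\textup{(\alph*)}]
		\item $\vr\ge\vzero$ and $\vol(S)\le2/\eps$.
		\item $\vz(v)\le\mu+6/\eps$ for every node $v$.
		\item The entries of $\vq:=\vr+\beta\vz-2\beta\mu\vone$ lie in $[0,\eps]$. The output $\vp$ is nonnegative, has support $S$, and equals $\pr_\alpha(\ve_s-\mD\vq)$.
	\end{enumerate}
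\end{lemma}

\begin{proof}
	(a) The entries of $\vr$ are at least $\eps/2$ on $S$ by Lemma~\ref{lem:steady}, and nonnegative elsewhere by \eqref{eqn:mass}.
	Thus $\frac\eps2\vol(S)\le\ip{\vone}{\vr}\le1$.

	(b) Take an edge $\{v,w\}$ with $\vz(v)>\vz(w)$, and let $\vone_U$ be the indicator of $U:=\{i:\vz(i)\ge\vz(v)\}$.
	Since $\mQ\vz\le\vb$ by (a),
	\begin{align*}
		1\ge\ip{\vone_U}{\mQ\vz}=\Bigl(\beta+\frac\alpha3\Bigr)\sum_{i\in U}\vd(i)\vz(i)+\frac{1-\alpha}{3}\sum_{\substack{\{i,j\}\in E\\ i\in U,\ j\notin U}}\bigl(\vz(i)-\vz(j)\bigr)\ge\frac{\vz(v)-\vz(w)}{3},
	\end{align*}
	because each of the two sums is at least $\vz(v)-\vz(w)$.
	So $\vz$ changes by at most $3$ along any edge.
	On a shortest path from a given node to the set of minimizers of $\vz$, all nodes but the last lie in $S$.
	The path therefore has at most $|S|\le2/\eps$ edges.

	(c) Lemma~\ref{lem:steady} gives $\vq\le\vrho+2\beta(\vz-\mu\vone)$, with equality on $S$.
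	By (b), the entries of the right-hand side lie between $0$ and $0.8\eps+12\eps/99<\eps$.
	If some node $v$ is outside $S$, then $\mu=0$ and $\vq(v)=\vr(v)\ge0$.
	This proves the bounds on $\vq$, and also shows that $\vp\ge\vzero$ has support $S$.
	Finally,
	\begin{align*}
		\vp-(1-\alpha)\mA\mD^{-1}\vp=\bigl(\mD-(1-\alpha)\mA\bigr)\Bigl(\frac\alpha3\vz+2\beta\mu\vone\Bigr)=\alpha\mD\bigl(\mQ\vz-\beta\vz+2\beta\mu\vone\bigr)=\alpha(\ve_s-\mD\vq),
	\end{align*}
	which is \eqref{eqn:PageRank} for the source $\ve_s-\mD\vq$.
\end{proof}

\subsection{Running-Time Analysis}

\begin{lemma} \label{lem:volume}
	$\sum_{k=1}^{T}\vol(S_k)=O(T/\eps)$.
\end{lemma}

\begin{proof}
	If $\mu>0$, then $\vol(V)=\vol(S)\le2/\eps$ and there is nothing to prove.
	Otherwise Lemma~\ref{lem:output} gives $\vz(s)\le6/\eps$ and $\vzero\le\vr\le\vq\le\eps\vone$.
	From $\vb=\mQ\vz+\vr$, \eqref{eqn:norms}, and \eqref{eqn:mass} we get
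	\begin{align*}
		\cF(0)=\|\vb\|_{\mQ^{-1}}^2\le2\ip{\vz}{\mQ\vz}+\frac{2\|\vr\|^2}{\theta^2}\le2\vz(s)+\frac{2\eps\ip{\vone}{\vr}}{\theta^2}=O(1/\eps).
	\end{align*}
	Put $K:=\cF(0)+12/\theta=O(1/\eps)$.
	If $\cF(X_k)\le K$, then convexity of $\cF$ gives $\cF(\kappa X_k)\le\kappa K+\theta\cF(0)=K-12$, and Lemma~\ref{lem:energy}(b) gives $\cF(X_{k+1})\le K$.
	By induction these bounds hold for all $k$.
	Hence, by \eqref{eqn:norms}, the vectors $\vg_k:=\vr(\kappa\vz_k)+\kappa\vh_k$ satisfy $\|\vg_k\|^2\le2\cF(\kappa X_k)\le2K$.

	Now $\vz_{k+1}=(\kappa\vz_k+\vg_k-6\cdot\vone)_+$, and $t\le t^2+1$ for every real $t$.
	So $\vz_{k+1}(v)-\vz_k(v)$ is at most $\vg_k(v)^2-5$ for $v\in S_{k+1}$, and at most $0$ for all other $v$.
	Multiplying by $\vd(v)$ and summing over $v$ and $k$ yields
	\[
		0\le\ip{\vone}{\vz_T}\le\sum_{k=0}^{T-1}\bigl(\|\vg_k\|^2-5\vol(S_{k+1})\bigr)\le2KT-5\sum_{k=1}^{T}\vol(S_k). \qedhere
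	\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Lemma~\ref{lem:output} gives the output guarantee, so it remains to run the algorithm locally.
	Let $B_k$ consist of $s$, the nodes of $S_k$, and their neighbors.
	The vectors $\vb$, $\mW\vz_k$, and $\vr(\vz_k)$ vanish outside $B_k$, and we compute them by scanning the adjacency lists of $S_k$.
	In place of $\vh_k$ we store $\kappa^{-k}\vh_k$, which by \eqref{eqn:recurrence} differs from its predecessor only on $B_k$.

	It also suffices to evaluate $\vy_k$ on $B_k$, because $S_{k+1}\subseteq B_k$.
	Indeed, $S_1$ is empty.
	For $k\ge1$ and $v\notin B_k$, we have $\vz_k(v)=0$, so $0\ge\vy_{k-1}(v)\ge\kappa\vh_{k-1}(v)-6$.
	Therefore $\vy_k(v)=\kappa^2\vh_{k-1}(v)-6<0$.

	Thus round $k$ takes $O\bigl(1+\vol(S_{k-1})+\vol(S_k)\bigr)$ operations.
	One more scan of $S$ finds $\mu$, which is $0$ unless $S$ is nonempty and has no outside neighbor, in which case $S=V$.
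	By Lemma~\ref{lem:volume}, the total is $O(T/\eps)=O\bigl(\eps^{-2}\log(2/\eps)\bigr)$ operations.
	Keeping the nonzero entries in balanced search trees costs one more factor of $O(\log(2/\eps))$.
\end{proof}

\subsection{Bounding the Two Energies} \label{sec:energy}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
	For $\mM\in\{\mI,\mQ\}$ and all vectors $\vx,\vx',\vg$,
	\begin{align}
		\|\vx'\|_{\mM}^2+\|\vg-\mQ\vx'\|_{\mM\mQ^{-1}}^2\le\|\vx\|_{\mM}^2+\|\vg\|_{\mM\mQ^{-1}}^2+2\ip{\mM\vx'}{\vx'-\mW\vx-\vg}. \label{eqn:square}
	\end{align}
	Indeed, expanding with $\mW=\mI-\mQ$ shows that the right side minus the left side is $\|\vx'-\vx\|_{\mM\mW}^2+\|\vx\|_{\mM\mQ}^2$, and both $\mM\mW$ and $\mM\mQ$ are positive semidefinite.
	Below, $X=(\vz,\vh)$ is arbitrary, $\vy,\vz',\vh'$ are as in \eqref{eqn:Phi}, and bars mark the same vectors for $\bar X$.

	(a) Take $\mM=\mI$, $\vx=\vz-\bar\vz$, $\vx'=\vz'-\bar\vz'$, and $\vg=\vh-\bar\vh$.
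	Then $\vg-\mQ\vx'=\vh'-\bar\vh'$ and $\mW\vx+\vg=\vy-\bar\vy$, so \eqref{eqn:square} reads
	\begin{align*}
		\cE\bigl(\Phi(X)-\Phi(\bar X)\bigr)\le\cE(X-\bar X)+2\ip{\vx'}{\vx'-(\vy-\bar\vy)}.
	\end{align*}
	Each entry of $\vx'=\vy_+-\bar\vy_+$ lies between $0$ and the matching entry of $\vy-\bar\vy$, so the last term is nonpositive.

	(b) Take $\mM=\mQ$, $\vx=\vz-\mQ^{-1}\vb$, $\vx'=\vz'-\mQ^{-1}\vb$, and $\vg=\vh$.
	Then $\mQ\vx=-\vr(\vz)$, $\mQ\vx'=-\vr(\vz')$, and $\vx'-\mW\vx-\vg=\vz'-\vy-6\cdot\vone$, so \eqref{eqn:square} reads
	\begin{align*}
		\cF\bigl(\Phi(X)\bigr)\le\cF(X)+12\ip{\vr(\vz')}{\vone}-2\ip{\vr(\vz')}{\vz'-\vy}.
	\end{align*}
	The vector $\vz'-\vy$ is nonnegative and vanishes on $\supp(\vz')$.
	By \eqref{eqn:mass}, the first inner product is at most $1$ and the second is nonnegative.
\end{proof}

\section{Concluding Remarks}

The $\tO(1/\eps^2)$ bound does not need fast linear-system solvers.
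At accuracy $\eps$ the problem tolerates damping at rate $\Theta(\eps)$, however small $\alpha$ is, and a momentum iteration damped at that rate stays local without further constraints.

Our aim has been a simple proof, and the algorithms of~\cite{CWY26,Zho26,LXYZ26} are faster in their respective regimes and models.
We have not treated the second result of Wei and Yang, on $\ell_1$-regularized PageRank~\cite[Theorem~1.3]{WY26}, whose bound is stated in terms of the optimal support.
It would be interesting to know whether an equally short recurrence can match that bound, or the $\tO\bigl(1/(\sqrt{\alpha}\,\eps)\bigr)$ bound.

\end{document}
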